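\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fp}{\mathcal{F}^{(p)}}
\newcommand{\eps}{\varepsilon}

\title{\bf Staleness Factors at High Frequencies:\\ A Short Proof of the Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Kong, Wu and Ye (2024). In their staleness factor model, with $d$ assets sampled $n$ times, the maximum likelihood estimator of a staleness probability converges at the rate $\min(\sqrt n,\sqrt d)$ and is asymptotically mixed normal. Our proof rests on one fact: a bounded weighted average of the estimation errors is of order $1/n+1/d$. It uses no uniform consistency, no inversion of the full sample Hessian, no leave-one-out estimators and no concavity. It keeps the original growth condition, under which $d$ may diverge arbitrarily slowly. The printed statement needs two repairs, a bounded parameter space and an identification condition for the slopes, and we show that it fails if either is omitted. The identification condition is automatic without covariates, and for nondegenerate covariates that are i.i.d.\ across assets.
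\end{abstract}

\section{Introduction}

A price is stale when it does not move between two sampling times. \citet{bandi2017} found that this happens far more often than a semimartingale model allows, \citet{bandi2020} related it to trading volume, and \citet{bandi2024} showed that it has a component shared across assets. In this literature the observed log price $\widetilde Y_i$ of asset $i$ is tied to its efficient log price $Y_i$ by
\[
\widetilde Y_{it_j}=(1-B_{it_j})Y_{it_j}+B_{it_j}\widetilde Y_{it_{j-1}},
\]
where $B_{it_j}$ is a Bernoulli variable whose mean $p_{it_j}$ is the staleness probability. \citet{kwy}, henceforth KWY, let these probabilities depend on covariates and latent factors and estimate them by maximum likelihood. Their Theorem~1, the basic result behind their bias-corrected volatility estimators, gives the rate and the limit law of $\hat p_{it_j}$.

The theorem says that, to first order, the coefficients of one asset are estimated as if the factors were known, and the factors at one time as if the coefficients were known. The difficulty is that the score equation of one asset contains the errors of all the estimated factors. A mean-square bound on those errors is as large as the fluctuation under study, so some cancellation has to be found.

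Existing arguments for such models first control all the parameters at once. The closest work is \citet{gao2023}, who treat the same binary model over a long span. They prove uniform consistency and then show that the diagonal blocks dominate the inverse Hessian. They assume a curvature condition on the likelihood and bound each dimension by a power of the other. Related Hessian analyses appear in \citet{fvw2016}, \citet{cfw2021}, \citet{wang2022} and \citet{cuixu}, while \citet{huanggu} obtain rowwise expansions from leave-one-out sequences. Several of these papers deliver uniform bounds or bias formulas, which we do not attempt. KWY place their own proofs in a supplement that we have not seen; their main text derives the theorem from separate limit theorems for the coefficients and the factors.

We show that the mean-square bound is the only global estimate needed. A weighted average of the errors can be isolated by testing the score equation in a single direction. If the weights are bounded, so is that direction, and then the Taylor remainder is at most a constant times the mean squared error. The weights may depend on the data of the asset and the time under study, which removes the need for leave-one-out estimators. This is Lemma~\ref{lem:avg}, and its proof uses only second moments. We never need all the estimates to be accurate at once, so $d$ may grow as slowly as it likes.

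The ingredients have precedents. Lemma~\ref{lem:avg} is a likelihood analogue of bounds that \citet[Appendix~B]{bai2003} proved for principal components. Testing along a Riesz representer is standard in sieve estimation \citep{shen1997}. Our bound on the representer, and the penalty that removes the rotations, correspond to Lemma~2 of \citet{cfw2021}. The mean-square rate combines the contraction argument of \citet{davenport2014} with peeling, as used for factor models by \citet{cdg2021}. Our contribution is to show that these suffice, once the constraints are handled by the perturbation in Lemma~\ref{lem:score}.

Section~\ref{sec:main} states the model and the theorem. Section~\ref{sec:cond} explains why the printed statement must be repaired, and Section~\ref{sec:concl} concludes. The whole proof of the theorem is in Part~\ref{app:main} of the supplementary material. Part~\ref{app:cond} proves the claims of Section~\ref{sec:cond}.

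NOTATION. The norm $\|\cdot\|$ is Euclidean or Frobenius, $\|\cdot\|_{\rm op}$ is the spectral norm, and a prime means transposition. We put $N=n+1$, $\omega_{nd}=\min(\sqrt n,\sqrt d)$ and $\eps=1/\omega_{nd}$. Averages are written $\av_i=d^{-1}\sum_{i=1}^d$, $\av_j=N^{-1}\sum_{j=0}^n$ and $\av_{ij}=\av_i\av_j$. A subscript $t_j$ is shortened to $j$. The positive constants $c,C$ do not depend on $n,d,i,j$.

\section{Price Staleness Factor Analysis}\label{sec:main}

\subsection{The Staleness Factor Model}

Let $t_j=j\Delta_n$ for $0\le j\le n=\lfloor T/\Delta_n\rfloor$, with $T$ fixed. The model of KWY is
\[
p_{it}=\Psi(z_{it}),\qquad z_{it}=a_i'x_{it}+\gamma_i'g_t=\theta_i'u_{it},
\]
where $\theta_i=(a_i',\gamma_i')'$ and $u_{it}=(x_{it}',g_t')'$. The observed covariates $x_{it}\in\mathbb R^{r_x}$ and the latent factors $g_t\in\mathbb R^{r_g}$ are continuous It\^o semimartingales with uniformly bounded drifts and volatilities, and $g$ is independent of the covariates. Let $\Fp$ be generated by these paths and the $\theta_i$. Given $\Fp$, the $B_{ij}$ are independent Bernoulli variables with means $p_{ij}$.

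Let $\Gamma$ and $G$ be the matrices with rows $\gamma_i'$ and $g_j'$, let $\psi$ be the derivative of $\Psi$, and put
\[
w=\frac{\psi^2}{\Psi(1-\Psi)},\qquad \Omega_{u,i}=\frac1T\int_0^Tw(z_{it})u_{it}u_{it}'\,dt .
\]

\begin{assumption}\label{as:1}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item $\Gamma'\Gamma/d\to I$, and $\|\theta_i\|$, $\|x_{it}\|$, $\|g_t\|$ are bounded by a constant $M_0$.
\item The link $\Psi:\mathbb R\to(0,1)$ is of class $\mathcal C^3$, and $\psi>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:2}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item There are positive definite matrices $\Omega_{\gamma,t}$ such that $\sup_t\|\av_iw(z_{it})\gamma_i\gamma_i'-\Omega_{\gamma,t}\|=o_P(1)$.
\item The $\Omega_{u,i}$ are positive definite, and $\max_{i\le d}\|\Omega_{u,i}^{-1}\|=O_P(1)$.
\end{enumerate}
\end{assumption}

These are the parts of Assumptions 1 and 2 of KWY that we use. We read their bounds as uniform in $d$, and ``increasing'' as $\psi>0$. They do not list a bound on $a_i$, but one follows from their bounds on $p_{it}$ and $\Omega_{u,i}^{-1}$, since $\theta_i'\Omega_{u,i}\theta_i=T^{-1}\int_0^Tw(z_{it})z_{it}^2dt$. From now on we take $\Gamma'\Gamma/d=I$ exactly. The rescaling that achieves this changes $M_0$ by $o(1)$ and leaves $a_i$, $p_{it}$ and the variance \eqref{eq:var} unchanged.

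\subsection{Estimation of the Staleness Probabilities}

Write $\vartheta=(\theta_1,\dots,\theta_d;g_0,\dots,g_n)$ for the true parameter. A candidate $\tilde\vartheta$ has indices $\tilde z_{ij}=\tilde a_i'x_{ij}+\tilde\gamma_i'\tilde g_j$ and average log-likelihood
\[
\LL(\tilde\vartheta)=\av_{ij}\ell_{ij}(\tilde z_{ij}),\qquad
\ell_{ij}(z)=B_{ij}\log\Psi(z)+(1-B_{ij})\log\{1-\Psi(z)\}.
\]
Fix any $M>M_0$ and take any measurable
\begin{equation}\label{eq:mle}
\hat\vartheta\in\argmax_{\K}\LL,\qquad
\K=\{\tilde\vartheta:\ \tilde\Gamma'\tilde\Gamma/d=I,\ \max_i\|\tilde\theta_i\|\le M,\ \max_j\|\tilde g_j\|\le M\}.
\end{equation}
The estimated probability is $\hat p_{ij}=\Psi(\hat z_{ij})$.

KWY also require the Gram matrix of the factor increments to be diagonal with distinct entries. An orthogonal rotation of the factors achieves diagonality without leaving $\K$ or changing any index, and distinctness holds on a dense set. So a maximizer in $\K$ under their normalization also solves \eqref{eq:mle}. Since $\hat p_{ij}$ does not depend on the rotation, we use the polar decomposition to choose it so that $\hat\vartheta$ lies in
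\[
\K_0=\{\tilde\vartheta\in\K:\ \Gamma'\tilde\Gamma\text{ is symmetric and positive semidefinite}\}.
\]

\begin{assumption}\label{as:3}
There is an $\Fp$-measurable $C_{nd}=O_P(1)$ such that
\[
\av_i\|\tilde a_i-a_i\|^2\le C_{nd}\av_{ij}(\tilde z_{ij}-z_{ij})^2\quad\text{for all }\tilde\vartheta\in\K .
\]
\end{assumption}

Assumption~\ref{as:3} says that the factors cannot absorb a change in the slopes. It concerns the design only, and plays the role of Assumption~2.3 of \citet{gao2023}. Neither it nor the bound $M$ is stated by KWY; Section~\ref{sec:cond} shows why they are there.

\subsection{Results for the Staleness Probabilities}

Let $e_{ij}=B_{ij}-p_{ij}$. The score of one observation is $\xi_{ij}=e_{ij}\psi(z_{ij})/\{p_{ij}(1-p_{ij})\}$, with conditional variance $w_{ij}=w(z_{ij})$. The scores and information matrices of one asset and of one time are
\[
s_i=\av_j\xi_{ij}u_{ij},\quad s^j=\av_i\xi_{ij}\gamma_i,\quad
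U_i=\av_jw_{ij}u_{ij}u_{ij}',\quad V_j=\av_iw_{ij}\gamma_i\gamma_i'.
\]
In the next two statements the pair $(i,j)$ is nonrandom and may vary with $n$ and $d$.

\begin{proposition}\label{prop:exp}
Let Assumptions \ref{as:1}--\ref{as:3} hold, and let $n,d\to\infty$ with $d/n^{1+\delta^\dag}\to0$ for some $\delta^\dag>0$. Then
\[
\hat\theta_i-\theta_i=U_i^{-1}s_i+O_P(\omega_{nd}^{-2}),\qquad
\hat g_j-g_j=V_j^{-1}s^j+O_P(\omega_{nd}^{-2}).
\]
\end{proposition}

The two leading terms share only the observation $B_{ij}$, so their variances add asymptotically. This gives the variance found by KWY,
\begin{equation}\label{eq:var}
\Omega^{(p)}_{ij}=\psi^2(z_{ij})\Big(\frac{\omega_{nd}^2}{n}u_{ij}'\Omega_{u,i}^{-1}u_{ij}+\frac{\omega_{nd}^2}{d}\gamma_i'\Omega_{\gamma,j}^{-1}\gamma_i\Big).
\end{equation}

\begin{theorem}[Theorem 1 of KWY]\label{thm:main}
Under the conditions of Proposition \ref{prop:exp}:
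\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\hat p_{ij}-p_{ij}=O_P(\omega_{nd}^{-1})$.
\item For every real $y$,
\[
\E\big[e^{\mathrm iy\,\omega_{nd}(\hat p_{ij}-p_{ij})}\mid\Fp\big]-e^{-y^2\Omega^{(p)}_{ij}/2}\stackrel{P}{\longrightarrow}0 .
\]
If $\Omega^{(p)}_{ij}$ stays away from zero, or merely $\omega_{nd}^2\Omega^{(p)}_{ij}\to\infty$ in probability, then
\[
\omega_{nd}(\hat p_{ij}-p_{ij})\Big/\sqrt{\Omega^{(p)}_{ij}}\ \stackrel{\mathcal L|\Fp}{\longrightarrow}\ \mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

The last arrow means that the conditional law given $\Fp$ converges weakly in probability, which implies $\Fp$-stable convergence.

\begin{remark}
KWY print $\Omega^{(p)}_{ij}$ in the denominator; their Corollary~1 shows that its square root is meant. Their division also presupposes a nondegenerate variance, since \eqref{eq:var} vanishes when $u_{ij}=0$ and $\gamma_i=0$. The proviso in (ii) holds for all growth rates if $u_{ij}$ and $\gamma_i$ stay away from zero. The first display in (ii) has no proviso, and it contains the limits that KWY record for $d/n\to0$ and $n/d\to0$.
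\end{remark}

\section{Existence and Identification Analysis}\label{sec:cond}

Taken literally, the statement of KWY maximizes over an unbounded set and does not identify the slopes. In that form it cannot be proved.

\begin{proposition}\label{prop:need}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let Assumption \ref{as:1} hold and $d=o(\log n)$. If $M=\infty$, then with probability tending to one the likelihood has no maximizer.
\item There is a family of logit models with $d=n^2$, each satisfying Assumptions 1 and 2 of KWY and $\lim\Omega^{(p)}_{1,0}>0$, such that no estimator of $p_{1,0}$ obeys the limit law of Theorem \ref{thm:main}(ii) in all of them.
\end{enumerate}
\end{proposition}

Both regimes satisfy the growth condition of KWY. A bounded parameter space is the usual answer to (i); see \citet{wang2022} and \citet{cuixu}. The example in (ii) has one covariate shared by all assets but one. Assumption~\ref{as:3} is empty when there are no covariates. It also costs nothing when the covariates are independent copies of a diffusion, as they are in the simulation design of KWY.

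\begin{proposition}\label{prop:iid}
Let Assumptions \ref{as:1} and \ref{as:2} and the growth condition of Proposition \ref{prop:exp} hold. If the processes $x_1,x_2,\dots$ are i.i.d.\ and the quadratic variation $[x_1,x_1]_T$ is almost surely nonsingular, then Assumption \ref{as:3} holds.
\end{proposition}

\section{Conclusion and Discussion}\label{sec:concl}

The limit theorem for staleness probabilities follows from a mean-square rate and the score equation tested in a bounded direction. The argument covers all the growth rates that KWY allow and needs no log-concavity of the link. The semimartingale structure and the growth condition enter its proof only to replace an integral by a Riemann sum.

The result is pointwise in $(i,j)$, and we have not revisited the later theorems of KWY on integrated functionals and volatility matrices. Proposition~\ref{prop:need} shows that some identification condition is needed, but we do not claim that Assumption~\ref{as:3} is the weakest one.

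\appendix
\section*{Supplementary Material}

\section{Proofs for Section \ref{sec:main}}\label{app:main}

\subsection{Preliminaries}

Besides elementary inequalities we use two textbook facts. In both, the $\sigma$'s are independent symmetric random signs.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Let $e_1,\dots,e_m$ be independent and centered with $|e_k|\le1$, let $\varphi_k$ be 1-Lipschitz with $\varphi_k(0)=0$, and let $\mathcal T\subset\mathbb R^m$ be bounded. Then
$\E\sup_{t\in\mathcal T}|\sum_ke_k\varphi_k(t_k)|\le4\,\E\sup_{t\in\mathcal T}|\sum_k\sigma_kt_k|$.
This is symmetrization followed by contraction \citep[Lemma~6.3 and Theorem~4.12]{lt1991}.
\item A $d\times N$ sign matrix satisfies $\E\|(\sigma_{ij})\|_{\rm op}\le C(\sqrt d+\sqrt N)$ \citep[Theorem~4.4.5]{vershynin2018}.
\end{enumerate}

\paragraph{Reduction to a fixed design.}
The matrix $w(z_{it})u_{it}u_{it}'$ is a bounded Lipschitz function of $u_{it}$. The Burkholder--Davis--Gundy inequality gives $\E\|u_{it}-u_{is}\|^q\le C_q|t-s|^{q/2}$ for $q\ge2$, so $\E\|U_i-\Omega_{u,i}\|^q\le C_qn^{-q/2}$. Taking $q=2+2\delta^\dag$ and summing over $i$, we get
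\begin{equation}\label{eq:riemann}
\max_i\|U_i-\Omega_{u,i}\|=o_P(1).
\end{equation}
Hence, for large $n,d$ and outside an $\Fp$-event of arbitrarily small probability,
\begin{equation}\label{eq:design}
\av_ju_{ij}u_{ij}'\succeq cI\ \text{ for all }i,\qquad C_{nd}\le C .
\end{equation}
We condition on $\Fp$ and assume \eqref{eq:design}. All bounds below are uniform over such designs. Every index that occurs lies in $[-2M^2,2M^2]$. There $\psi$ and $w$ are bounded above and away from zero, and $\ell_{ij}$ has three bounded derivatives. In particular $U_i\succeq cI$ and $V_j\succeq cI$.

\paragraph{Blocks.}
A vector $h$ of the same shape as $\vartheta$ has asset blocks $h_i$ and time blocks $h^j$. Let $\bar h_i$ be the last $r_g$ coordinates of $h_i$. Put
\[
\langle h,k\rangle=\av_ih_i'k_i+\av_j(h^j)'k^j,\qquad |h|_2^2=\langle h,h\rangle,\qquad |h|_1=\av_i\|h_i\|+\av_j\|h^j\|,
\]
and let $|h|_\infty$ be the largest norm of a block. For a $d\times N$ array put $|D|_2^2=\av_{ij}D_{ij}^2$. Moving from $\vartheta$ to $\vartheta+h$ changes the indices by
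\begin{equation}\label{eq:D}
D_{ij}(h)=(Jh)_{ij}+\bar h_i'h^j,\qquad (Jh)_{ij}=u_{ij}'h_i+\gamma_i'h^j .
\end{equation}
We also write $\Pi h=\av_i\gamma_i\bar h_i'$ and $\hat h=\hat\vartheta-\vartheta$.

\paragraph{Two expansions.}
Let $\eta=\log\{\Psi/(1-\Psi)\}$, and let $\mathrm{KL}_{ij}(z)$ be the Kullback--Leibler divergence between the Bernoulli laws with means $p_{ij}$ and $\Psi(z)$. Direct calculation and Pinsker's inequality give
\begin{equation}\label{eq:KL}
\ell_{ij}(z)-\ell_{ij}(z_{ij})=e_{ij}\{\eta(z)-\eta(z_{ij})\}-\mathrm{KL}_{ij}(z),\qquad \mathrm{KL}_{ij}(z)\ge c(z-z_{ij})^2 .
\end{equation}
Differentiate $\LL$ with respect to $\langle\cdot,\cdot\rangle$, ignoring the constraints. Its gradient $s$ at $\vartheta$ has the blocks $s_i$ and $s^j$. By \eqref{eq:KL}, its Hessian at $\vartheta$ is $\mathcal E-\mathcal I$, where $\mathcal E$ is the Hessian of $\av_{ij}e_{ij}\eta(\tilde z_{ij})$ and
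\[
\langle\mathcal Ih,k\rangle=\av_{ij}w_{ij}(Jh)_{ij}(Jk)_{ij}.
\]
Both operators are self-adjoint. Let $\hat s$ be the gradient at $\hat\vartheta$. The $(i,j)$ summand of $\LL$ depends only on $(\tilde\theta_i,\tilde g_j)$ and has bounded third derivatives. Taylor's formula, applied to each summand, gives
\begin{equation}\label{eq:taylor}
\hat s=s+(\mathcal E-\mathcal I)\hat h+\rho,\qquad
\|\rho_i\|\le C(\|\hat h_i\|^2+|\hat h|_2^2),\quad \|\rho^j\|\le C(\|\hat h^j\|^2+|\hat h|_2^2).
\end{equation}

\subsection{The Mean-Square Rate}

\begin{lemma}\label{lem:id}
(i) If $\vartheta+h\in\K_0$, then $\|\Pi h\|\le|h|_2^2$ and $|h|_2\le C|D(h)|_2$.
(ii) Every $h$ satisfies $|h|_2\le C(|Jh|_2+\|\Pi h\|)$.
\end{lemma}

\begin{proof}
(i) Let $\tilde\vartheta=\vartheta+h$ and $S=\Gamma'\tilde\Gamma/d=I+\Pi h$. As $S$ is symmetric, the normalization of $\tilde\Gamma$ reads $2\Pi h=-\av_i\bar h_i\bar h_i'$. This gives the first claim and $0\preceq S\preceq I$.

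By Assumption~\ref{as:3}, the matrix $L=\tilde\Gamma\tilde G'-\Gamma G'$ satisfies $|L|_2\le C|D(h)|_2$. Projecting $L$ off the columns of $\tilde\Gamma$ leaves $-(\Gamma-\tilde\Gamma S)G'$, and $G'G/N\succeq cI$. Therefore
\[
\av_i\|\bar h_i\|^2=2\tr(I-S)\le2\tr(I-S^2)=2\|\Gamma-\tilde\Gamma S\|^2/d\le C|L|_2^2 .
\]
Then $\av_j\|h^j\|^2=|\tilde\Gamma(\tilde G-G)'|_2^2=|L-(\tilde\Gamma-\Gamma)G'|_2^2\le C|L|_2^2$. Assumption~\ref{as:3} bounds the remaining coordinates of $h$.

(ii) Suppose first that $\Pi h=0$. Multiply the loading matrix of $\vartheta+th$ on the right by $(I+t^2\av_i\bar h_i\bar h_i')^{-1/2}$. For small $t$ this gives a point $\vartheta+th+O(t^2)$ of $\K_0$. Applying (i) and letting $t\to0$ yields $|h|_2\le C|Jh|_2$. For general $h$, subtract $(\Pi h)'\gamma_i$ from each $\bar h_i$. This makes $\Pi h$ zero and changes $|h|_2$ and $|Jh|_2$ by at most $C\|\Pi h\|$.
\end{proof}

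\begin{lemma}\label{lem:rate}
$|\hat h|_2=O_P(\eps)$.
\end{lemma}

\begin{proof}
With suprema over $\vartheta+h\in\K$ and $|h|_2\le\delta$, let
\[
R(\delta)=\sup\big|\av_{ij}e_{ij}\{\eta(z_{ij}+D_{ij}(h))-\eta(z_{ij})\}\big|.
\]
By (F1), $\E R(\delta)\le C\,\E\sup|\av_{ij}\sigma_{ij}D_{ij}(h)|$. By \eqref{eq:D},
\[
|\av_{ij}\sigma_{ij}D_{ij}(h)|\le|m|_2|h|_2+(dN)^{-1/2}\|(\sigma_{ij})\|_{\rm op}|h|_2^2,
\]
where $m$ has blocks $\av_j\sigma_{ij}u_{ij}$ and $\av_i\sigma_{ij}\gamma_i$. Since $\E|m|_2^2\le C\eps^2$ and $|h|_2\le C$, fact (F2) gives $\E R(\delta)\le C\eps\delta$.

Now $\LL(\hat\vartheta)\ge\LL(\vartheta)$, so \eqref{eq:KL} and Lemma~\ref{lem:id}(i) give $c|\hat h|_2^2\le R(|\hat h|_2)$. By Markov's inequality on dyadic shells,
\[
\Pb(|\hat h|_2>K\eps)\le\sum_{k\ge0}\Pb\{R(2^{k+1}K\eps)\ge c\,4^kK^2\eps^2\}\le C/K.\qedhere
\]
\end{proof}

\subsection{The Score at the Estimator}

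Some estimates may lie on the boundary of $\K$, so $\hat s$ need not vanish. The next lemma shows that it is small enough.

\begin{lemma}\label{lem:score}
We have $|\hat s|_1=O_P(\eps^2)$. For any given $i$ and $j$, the blocks $\hat h_i,\hat h^j$ are $o_P(1)$ and the blocks $\hat s_i,\hat s^j$ are $O_P(\eps^2)$.
\end{lemma}

\begin{proof}
Put $\pi=|\hat h|_2^2+\eps^2=O_P(\eps^2)$, and work on the event that $\pi$ is below a small constant. Call an asset or a time \emph{inner} if its block of $\hat\vartheta$ has norm at most $(M_0+M)/2$. By Chebyshev's inequality, all but a proportion $C\pi$ of the assets, and of the times, are inner. With $\hat u_{ij}=(x_{ij}',\hat g_j')'$, define
\[
\LL_i(\theta)=\av_j\ell_{ij}(\theta'\hat u_{ij}),\qquad \LL^j(g)=\av_i\ell_{ij}(\hat a_i'x_{ij}+\hat\gamma_i'g).
\]
Their gradients at $\hat\theta_i$ and $\hat g_j$ are $\hat s_i$ and $\hat s^j$. By \eqref{eq:mle}, $\hat g_j$ maximizes $\LL^j$ over $\|g\|\le M$. We claim that, for every $i$,
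\begin{equation}\label{eq:block}
\LL_i(\theta)\le\LL_i(\hat\theta_i)+C\pi\|\theta-\hat\theta_i\|\qquad\text{whenever }\|\theta\|\le M .
\end{equation}

To see this, replace $\hat\theta_i$ by $\theta=(a',\gamma')'$ and put $\tau=\|\theta-\hat\theta_i\|$. This changes $\LL$ by $\{\LL_i(\theta)-\LL_i(\hat\theta_i)\}/d$. It remains to restore the normalization. Let $\mathcal A$ be the set of inner assets other than $i$, and set
\[
Q=d^{-1}\sum_{k\in\mathcal A}\hat\gamma_k\hat\gamma_k'\succeq I/2,\qquad
H=\{Q+(\hat\gamma_i\hat\gamma_i'-\gamma\gamma')/d\}^{1/2}Q^{-1/2}=I+O(\tau/d).
\]
Replace $\hat\gamma_k$ by $H\hat\gamma_k$ for $k\in\mathcal A$, and $\hat g_j$ by $(H')^{-1}\hat g_j$ for inner $j$. The new point is in $\K$, because $HQH'+\gamma\gamma'/d=Q+\hat\gamma_i\hat\gamma_i'/d$ and inner blocks have room to move. This second step leaves the index of $(k,j)$ unchanged when $k\in\mathcal A$ and $j$ is inner. It moves the other indices, a proportion $O(\pi)$, by $O(\tau/d)$. So it changes $\LL$ by $O(\pi\tau/d)$, and maximality of $\hat\vartheta$ gives \eqref{eq:block}.

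It follows that the inner blocks of $\hat s$ have norm at most $C\pi$. The other blocks are bounded, so $|\hat s|_1\le C\pi$.

Now fix $i$. Replacing $\hat u_{ij}$ by $u_{ij}$ changes $\LL_i$ by at most $C|\hat h|_2$. Hence \eqref{eq:block} at $\theta=\theta_i$, together with \eqref{eq:design} and \eqref{eq:KL}, gives
\[
c\|\hat h_i\|^2\le2\sup_{\|\theta\|\le M}|\av_je_{ij}\eta(\theta'u_{ij})|+o_P(1).
\]
The function under the supremum is $C$-Lipschitz and has second moment $O(1/N)$ at each point. A finite net shows that the supremum is $o_P(1)$. Thus $\hat h_i=o_P(1)$. So asset $i$ is inner with probability tending to one, and $\hat s_i=O_P(\eps^2)$. The same argument applies to $\LL^j$, with $\av_i\gamma_i\gamma_i'=I$ in place of \eqref{eq:design}.
\end{proof}

\subsection{Weighted Averages of the Errors}

\begin{lemma}\label{lem:avg}
Fix $(i_0,j_0)$, and let $\mathcal C$ be generated by the $B_{ij}$ with $i=i_0$ or $j=j_0$. If $b$ is $\mathcal C$-measurable and $|b|_\infty\le C$, then $\langle b,\hat h\rangle=O_P(\eps^2)$.
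\end{lemma}

\begin{proof}
By Lemma~\ref{lem:id}(ii), $\langle\mathcal Ik,k\rangle+\|\Pi k\|^2\ge c|k|_2^2$. So there is a unique $v$ with
\begin{equation}\label{eq:riesz}
\langle\mathcal Iv,k\rangle+\tr\{(\Pi v)'\Pi k\}=\langle b,k\rangle\quad\text{for all }k .
\end{equation}
It is $\mathcal C$-measurable, and $k=v$ gives $|v|_2\le C$. Block by block, \eqref{eq:riesz} reads
\[
U_iv_i=b_i-\av_jw_{ij}u_{ij}\gamma_i'v^j-\begin{pmatrix}0\\(\Pi v)'\gamma_i\end{pmatrix},\qquad
V_jv^j=b^j-\av_iw_{ij}\gamma_iu_{ij}'v_i .
\]
The right sides have norm at most $|b|_\infty+C|v|_2$. Hence $|v|_\infty\le C$.

Take $k=\hat h$ in \eqref{eq:riesz} and substitute $\mathcal I\hat h$ from \eqref{eq:taylor}:
\[
\langle b,\hat h\rangle=\langle v,s\rangle+\langle\mathcal Ev,\hat h\rangle+\langle v,\rho-\hat s\rangle+\tr\{(\Pi v)'\Pi\hat h\}.
\]
The last two terms are at most $C(|\hat h|_2^2+|\hat s|_1)=O_P(\eps^2)$ in absolute value, by \eqref{eq:taylor} and Lemmas \ref{lem:id}--\ref{lem:score}. For the first two, condition on $\mathcal C$. Then $v$ is fixed, and the $e_{ij}$ outside row $i_0$ and column $j_0$ are still independent and centered.

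In $\langle v,s\rangle=\av_{ij}\xi_{ij}(Jv)_{ij}$, that row and column contribute $O(1/d+1/N)$. The rest is centered with variance $O(1/(dN))$. So $\langle v,s\rangle=O_P(\eps^2)$.

Each block of $\mathcal Ev$ is an average, along one row or column, of the $e_{ij}$ times bounded $\mathcal C$-measurable vectors. The blocks of $i_0$ and $j_0$ are bounded and have weights $1/d$ and $1/N$ in $|\mathcal Ev|_2^2$. In every other block all terms but one are independent and centered, so its second moment is $O(\eps^2)$. Thus $\E|\mathcal Ev|_2^2\le C\eps^2$, and $|\langle\mathcal Ev,\hat h\rangle|\le|\mathcal Ev|_2|\hat h|_2=O_P(\eps^2)$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Fix $i$. Block $i$ of $(\mathcal E-\mathcal I)\hat h$ is
\[
\{\av_j\ell^{(2)}_{ij}(z_{ij})u_{ij}u_{ij}'\}\hat h_i+\av_j\Lambda_{ij}\hat h^j,
\]
where $\Lambda_{ij}$ is the mixed derivative of $\ell_{ij}(\tilde z_{ij})$ in $(\tilde\theta_i,\tilde g_j)$ at $\vartheta$. The matrix in braces is $-U_i+O_P(\eps)$ by Chebyshev's inequality. The $\Lambda_{ij}$ are bounded and depend only on the data of asset $i$. So Lemma~\ref{lem:avg}, applied to each coordinate, shows that the second term is $O_P(\eps^2)$. By Lemmas \ref{lem:rate} and \ref{lem:score}, block $i$ of \eqref{eq:taylor} becomes
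\[
U_i\hat h_i=s_i+O_P(\eps^2)+O_P(\eps)\|\hat h_i\|+O(\|\hat h_i\|^2).
\]
Since $U_i\succeq cI$, $\hat h_i=o_P(1)$ and $s_i=O_P(\eps)$, we first get $\hat h_i=O_P(\eps)$. Substituting this back gives $\hat h_i=U_i^{-1}s_i+O_P(\eps^2)$.

For a fixed time $j$, the corresponding block is $\{-V_j+O_P(\eps)\}\hat h^j+\av_i\Lambda_{ij}'\hat h_i$, and the same steps apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:exp}, \eqref{eq:D} and Taylor's formula for $\Psi$,
\[
\omega_{nd}(\hat p_{ij}-p_{ij})=W+O_P(\eps),\qquad
W=\omega_{nd}\psi(z_{ij})\big(u_{ij}'U_i^{-1}s_i+\gamma_i'V_j^{-1}s^j\big).
\]
Given $\Fp$, $W$ is a sum of $N+d-1$ independent centered variables, each bounded by $C\eps$. With $A_1=u_{ij}'U_i^{-1}u_{ij}/N$ and $A_2=\gamma_i'V_j^{-1}\gamma_i/d$, its conditional variance is
\[
\Var W=\omega_{nd}^2\psi^2(z_{ij})(A_1+A_2+2w_{ij}A_1A_2)\le C .
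\]
This proves (i). By \eqref{eq:riemann} and Assumption~\ref{as:2}, $\Var W=\Omega^{(p)}_{ij}\{1+o_P(1)\}$. The third absolute moments of the summands add up to at most $C\eps\Var W$, so Lyapunov's estimate gives
\[
\big|\E[e^{\mathrm iyW}\mid\Fp]-e^{-y^2\Var W/2}\big|\le C|y|^3\eps\Var W .
\]
This proves the first claim of (ii). Under the proviso, $\eps/\sqrt{\Var W}\to0$ in probability. The remainder $O_P(\eps)$ is then negligible after standardization, and the last bound at $y/\sqrt{\Var W}$ proves the second claim.
\end{proof}

\begin{remark}[Common covariates]
A covariate $x^0_t$ shared by all assets, such as an intercept, violates Assumption~\ref{as:3}: the shift $g_j\mapsto g_j+Kx^0_j$ is offset by subtracting $K'\gamma_i$ from the slopes of $x^0$. The usual remedy is to normalize $\av_jg_j(x_j^0)'=0$, both for the truth and in $\K$. Theorem~\ref{thm:main} then holds with Assumption~\ref{as:3} required only on this smaller set, after two changes to the proof. First, $\Pi h$ gains the component $\av_jh^j(x_j^0)'$. It vanishes in Lemma~\ref{lem:id}(i), is removed in Lemma~\ref{lem:id}(ii) by regressing $h^j$ on $x_j^0$, and adds a term $O(|v|_2)$ to the equation for $v^j$. Second, in Lemma~\ref{lem:score} the new constraint is restored by applying the above shift to the other inner times and assets. Here $K=O(\tau/d)$ after an asset block is replaced and $K=O(\tau/N)$ after a time block is replaced, so \eqref{eq:block} holds for both $\LL_i$ and $\LL^j$.
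\end{remark}

\section{Proofs for Section \ref{sec:cond}}\label{app:cond}

\begin{proof}[Proof of Proposition \ref{prop:need}]
(i) At each time, each pattern in $\{0,1\}^d$ has conditional probability at least $c^d$. So all patterns occur with probability at least $1-2^d\exp(-nc^d)\to1$. On that event, take any candidate $\tilde\vartheta$ and a time $j$ at which $B_{ij}=1$ exactly for those $i$ with $\tilde\gamma_{i1}>0$. The first column of $\tilde\Gamma$ is nonzero, so any increase in the first coordinate of $\tilde g_j$ strictly increases $\LL$.

(ii) Let $T=1$, $\Delta_n=1/n$ and $r_x=r_g=1$. For $0<\tau<\tau_0\le1$ take
\[
\gamma_i=1,\qquad g_t=\tau+t,\qquad (x_{1t},a_1)=(t^2,0),\qquad (x_{it},a_i)=(1,-\tau)\ \text{ for }i\ge2 .
\]
Assumptions \ref{as:1} and \ref{as:2} hold uniformly in $\tau$, with $\Omega_{\gamma,t}=w(t)$. The remaining conditions of KWY bound $p_{it}$, the derivatives of the link and certain normalized information matrices; they follow from boundedness of the design and of $\Omega_{u,i}^{-1}$ and $\Omega_{\gamma,t}^{-1}$. Since $u_{1,0}=(0,\tau)'$, we have $\Omega^{(p)}_{1,0}\to\psi^2(\tau)v_\tau$ with $0<v_\tau\le C\tau^2$.

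Suppose some estimator $\check p$ of $p_{1,0}=\Psi(\tau)$ obeys the limit law for every $\tau$. Then $\check\tau=\Psi^{-1}(\check p)$ satisfies $\sqrt n(\check\tau-\tau)\to\mathcal N(0,v_\tau)$ in law. If $\tau_0$ is small, it follows that
\[
F_n(\tau)=\Pb_\tau(\sqrt n\,|\check\tau-\tau|<1/2)
\]
has a limit of at least $0.9$ for every $\tau$. This is superefficiency on an interval, which we exclude in the manner of \citet{lecam1953}.

The covariates, and the indices $z_{it}=t$ for $i\ge2$, do not depend on $\tau$. Only asset~1, with $z_{1t}=\tau+t$, carries information. As $w\le1/4$, the Kullback--Leibler divergence between $\Pb_\tau$ and $\Pb_{\tau+n^{-1/2}}$ is at most $N/(8n)\le1/4$. By Pinsker's inequality, their total variation distance is at most $1/2$. The events defining $F_n(\tau)$ and $F_n(\tau+n^{-1/2})$ are disjoint, so
\[
F_n(\tau)+F_n(\tau+n^{-1/2})\le3/2 .
\]
Integrate over $0<\tau<\tau_0-n^{-1/2}$ and let $n\to\infty$. Dominated convergence gives $1.8\,\tau_0\le1.5\,\tau_0$, a contradiction.
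\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iid}]
The first bound in \eqref{eq:design} did not use Assumption~\ref{as:3}, so we may assume it. Split the assets into groups of size $k=\lceil4M^2r_g\rceil$, leaving fewer than $k$ over. Call a group \emph{regular} if the vectors $y_j$ that stack $g_j$ and the group's $x_{ij}$ satisfy $\av_jy_jy_j'\succeq\lambda I$.

Almost surely, the coordinates of $g,x_1,\dots,x_k$ are linearly independent functions on $[0,T]$. Indeed, independent continuous semimartingales have zero covariation, so taking the covariation of a linear relation with $x_i$ shows that the coefficient of $x_i$ is zero. The coefficient of $g$ is then zero because $\Omega_{u,1}\succ0$. Hence $\av_jy_jy_j'$ has a positive definite limit, and its law is the same for every group. By Markov's inequality, for small $\lambda$ and large $n,d$, at most $d/(4M^2)$ assets lie outside regular groups, with probability as near one as we wish. We work on that event.

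Take $\tilde\vartheta\in\K$. Let $P$ be the projection off the columns of $G$, and write $\tilde G=GH+F$ with $F=P\tilde G$. If $X_i$ has rows $x_{ij}'$, the vector $D_i=(\tilde z_{ij}-z_{ij})_j$ is
\begin{equation}\label{eq:row}
D_i=X_i(\tilde a_i-a_i)+G(H\tilde\gamma_i-\gamma_i)+F\tilde\gamma_i .
\end{equation}
Call $i$ \emph{exceptional} if $\|D_i\|<\kappa\|F\tilde\gamma_i\|$, where $\kappa\le1/2$. For such $i$, applying $P$ to \eqref{eq:row} shows that the unit vector $\nu_i=F\tilde\gamma_i/\|F\tilde\gamma_i\|$ is within $\kappa$ of some $PX_ib_i$. In particular $\sqrt N\|b_i\|\ge c$.

Suppose a regular group has $r_g+1$ exceptional assets. Their $\nu_i$ lie in the column space of $F$, so $\sum\mu_i\nu_i=0$ for some $\mu$ with $\max|\mu_i|=1$. Regularity gives
\[
(r_g+1)\kappa\ge\Big\|P\sum\mu_iX_ib_i\Big\|\ge c\sqrt\lambda,
\]
which is false once $\kappa$ is a small enough constant. So there are at most $d/(4M^2)+r_gd/k\le d/(2M^2)$ exceptional assets. The others satisfy $\sum\tilde\gamma_i\tilde\gamma_i'\succeq(d/2)I$, and therefore $\av_i\|D_i\|^2\ge\kappa^2\|F\|^2/2$.

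Finally, \eqref{eq:design} and \eqref{eq:row} give $c\sqrt N\|\tilde a_i-a_i\|\le\|D_i\|+M\|F\|$ for every $i$. Squaring and averaging over $i$ proves Assumption~\ref{as:3}.
\end{proof}

\end{document}
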